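# Quantum Numbers of the Low-lying Pentaquark States via Level Ordering Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact constraints on the quantum numbers of compact pentaquarks in nonrelativistic quark models, with no assumption on their geometric shape and no cutoff on the orbital angular momentum $L$. For every local spin-independent interaction, including arbitrary color-dependent many-body forces, the lowest energies at given $L$ obey $E_2<E_3<E_4<\cdots$. The ground state therefore has $L\le2$, and an explicit interaction shows that this bound is optimal. The lowest masses at given spin satisfy $M(\frac12)=M(\frac32)\le M(\frac52)\le M(\frac72)\le\cdots$. With arbitrary central spin-dependent forces that do not exchange flavor, the ground state has $L\le2$ for $udsc\bar c$ and $L\le3$ for $uudc\bar c$. We also give the inherent nodal structure of the tetrahedron and the square for all $L$ and both parities, which corrects the table used in earlier assignments.

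## I. INTRODUCTION

The LHCb collaboration found hidden-charm pentaquarks in the $J/\psi\,p$ spectrum in 2015 [1], and resolved the narrow states $P_c(4312)^+$, $P_c(4440)^+$ and $P_c(4457)^+$ in 2019 [2]. Their spins and parities are still unknown, and the predictions disagree. A recent quark model calculation describes them as molecules with $J^P=\frac12^-,\frac12^-,\frac32^-$ [3]. A Born–Oppenheimer analysis gives $\frac12^-,\frac32^-,\frac52^-$ [4], while a flavor-spin interaction favors positive parity for the lowest state [5]. It is thus useful to know which statements hold regardless of the potential.

Chen, Chen and Liu [6] approached this question with the inherent nodal surface method [7]. They placed four quarks on a tetrahedron or a square, counted the nodeless components with $L\le3$, and ranked the states by this count. They proposed the sequence $\frac32^-,\frac52^-,\frac32^+,\frac52^+$, with a lowest state dominated by $L=2$. Yin, Gong and Zhu [8] recently carried the method over to tetraquarks, and stressed that such counting does not give a rigorous ordering. Exact results on ordering are scarce beyond two bodies. Richard [9] has remarked that even for three distinguishable particles in a local potential it is not obvious that the lowest energy increases with the angular momentum.

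In this paper we replace the counting by inequalities between energy levels. Our tool is a weighted many-body form of the Wigner–Kirkwood partial dipole sum rule [10]. Comparing sectors by multiplying an eigenfunction with a function of position is also the idea of Bloch's theorem on ground-state currents [11], and related ordering theorems exist for a particle in a magnetic field [12]. To our knowledge the resulting bounds for matrix-valued few-body potentials, their optimality and the ordering in $J$ are new.

Section II specifies the wave functions and the interactions. Section III revisits the nodal structure. In Sec. IV we derive the level ordering and the quantum numbers, and in Sec. V we show that the bound $L\le2$ is attained. Section VI contains a summary and remarks.

## II. STRUCTURE OF THE WAVE FUNCTIONS AND THE HAMILTONIAN

Let particles 1, 2, 3 be the light quarks, 4 the $c$ quark and 5 the antiquark. The Jacobi vector $x_a$ joins particle $a+1$ to the center of mass of the first $a$ particles. There are $n=4$ such vectors. We scale them so that

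$$H=-\Delta+V(x),\qquad x=(x_1,\dots,x_n),\qquad \rho=|x| . \tag{1}$$

Permutations of quarks of equal mass mix $x_1,x_2,x_3$ by real orthogonal matrices and leave $x_4$ fixed. They form $S_3$, or $S_4$ in the equal-mass limit of Ref. [6]. The exchange $1\leftrightarrow2$ only reverses $x_1$.

The potential $V(x)$ is a Hermitian matrix in the internal space, and $H$ commutes with the permutations of identical quarks. We make two assumptions.

1. $V(Rx)=V(x)$ for all $R\in O(3)$. Then $L$ and the orbital parity $\pi$ are conserved, and the total parity is $P=-\pi$. Both signs of $\pi$ occur for each $L$.
2. Apart from Coulomb terms, $V$ is locally bounded and its lowest eigenvalue tends to $+\infty$ with $\rho$. This is our definition of a compact system. It makes the spectrum discrete.

The potential need not be a sum of pair terms. The color-singlet space of $q^4\bar q$ is three-dimensional, with one $(qqq)_1(c\bar c)_1$ state and two $(qqq)_8(c\bar c)_8$ states. We distinguish three classes of interaction.

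- **Class A.** $V$ is a multiple of the unit matrix. The orbital permutation symmetry used in Ref. [6] is then a good quantum number.
- **Class B.** $V$ is any matrix in the color space, or in its octet-octet subspace, and does not act on spin or isospin.
- **Class C.** $V$ also acts on the spins and is invariant under their common rotation. It may depend on the flavors of the quarks, but does not exchange them. The chromomagnetic interaction is an example.

Let $E_L^\pi$ be the lowest eigenvalue with given $L^\pi$ when no permutation symmetry is imposed, and let $E_L=\min_\pi E_L^\pi$.

In classes A and B the Pauli principle removes none of these levels from the isospin-$\frac12$ spectrum. For three light quarks, isospin $\frac12$ and spin $\frac12$ each carry the representation $[21]$ of $S_3$, and

$$[21]\otimes[21]=[3]\oplus[21]\oplus[111]. \tag{2}$$

Every orbital-color symmetry can therefore be completed to an antisymmetric state with light spin $\frac12$. Adding the $c\bar c$ spin gives total spins $S=\frac12$ and $\frac32$. Hence each level of orbital angular momentum $L$ contains isospin-$\frac12$ states with every half-integer $J$ in the range

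$$\max(\tfrac12,\,L-\tfrac32)\le J\le L+\tfrac32 . \tag{3}$$

## III. INHERENT NODAL STRUCTURE ANALYSIS

We first take the setting of Ref. [6], with four quarks of equal mass and the antiquark at their center. Consider an orbital multiplet of type $L^\pi$ and $S_4$ symmetry $\lambda$. Its value at a configuration $\mathcal A$ must be invariant under the subgroup of $O(3)\times S_4$ that fixes $\mathcal A$. Conversely, any invariant value defines a covariant function on the orbit of $\mathcal A$, which extends to a smooth wave function.

The number $N_\lambda$ of independent amplitudes at $\mathcal A$ is thus the average of the character over this subgroup. The component is accessible exactly when $N_\lambda>0$. This is the classical rule for rotational levels of molecules, and tetrahedral symmetry has been used in this way for pentaquarks before [13].

Write $\chi_1,\chi_2,\chi_{22},\chi_3,\chi_4$ for the characters of $\lambda$ on the identity, a transposition, a double transposition, a 3-cycle and a 4-cycle. The characters of rotations by $180^\circ$, $120^\circ$ and $90^\circ$ are

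- $\sigma=(-1)^L$,
- $t=1,0,-1$ for $L\equiv0,1,2 \pmod 3$,
- $f=1,1,-1,-1$ for $L\equiv0,1,2,3 \pmod 4$.

For the equilateral tetrahedron (ETH), the 3-cycles and double transpositions are compensated by rotations, the transpositions by reflections, and the 4-cycles by rotary reflections. This gives

$$24N_\lambda=(2L+1)\chi_1+8t\chi_3+3\sigma\chi_{22}+6\pi(\sigma\chi_2+f\chi_4). \tag{4}$$

The eight rotations of the square induce the identity, two 4-cycles, two transpositions and three double transpositions. Each may be combined with the reflection in the plane of the square, which permutes nothing. This gives

$$16N_\lambda=(2L+1+\pi\sigma)(\chi_1+\pi\chi_{22})+2(1+\pi)(f\chi_4+\sigma\chi_2+\sigma\chi_{22}). \tag{5}$$

**TABLE I.** The numbers $N_\lambda$ for $\lambda=[4],[31],[22],[211],[1111]$. A dagger marks a forbidden component that Ref. [6] lists as accessible.

| $L^\pi$ | ETH | Square |
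|---|---|---|
| $0^+$ | 1, 0, 0, 0†, 0 | 1, 0, 1, 0, 0 |
| $1^-$ | 0, 1, 0†, 0†, 0† | 0, 1, 0, 1, 0 |
| $2^+$ | 0†, 1, 1, 0†, 0† | 1, 1, 2, 0†, 1 |
| $3^-$ | 1, 1, 0†, 1, 0† | 0, 2, 0, 2, 0 |
| $0^-$ | 0, 0, 0, 0, 1 | 0, 0, 0, 0, 0 |
| $1^+$ | 0, 0, 0, 1, 0 | 0, 0, 0, 1, 0 |
| $2^-$ | 0, 0, 1, 1, 0 | 0, 1, 0, 1, 0 |
| $3^+$ | 0, 1, 0, 1, 1 | 0, 1, 1, 1, 1 |

Ten of the forty corresponding entries of Ref. [6], which are also the input of Ref. [8], need correction. The first is easy to see directly. Every permutation of a regular tetrahedron is an orthogonal transformation, so a $0^+$ function can be nonzero there only if $\lambda=[4]$.

Correcting the table does not turn the count into an energy criterion. By Eqs. (4) and (5), a given $(\pi,\lambda)$ is either never accessible or accessible for all large $L$. Without the cutoff on $L$, the count for a four-quark spin $J_4$ thus never exceeds that for $J_4+2k$ with $k$ large. The isolated maximum at $J_4=2$ is produced by the cutoff. We therefore compare the energies themselves.

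## IV. LEVEL ORDERING ANALYSIS

Collect a multiplet of eigenfunctions with energy $E$ and $L\ge1$ into a symmetric traceless tensor $\Psi_{i_1\cdots i_L}(x)$, with values in the internal space. It satisfies $\Psi(Rx)=R^{\otimes L}\Psi(x)$ for rotations and $\Psi(-x)=\pi\Psi(x)$. Norms include the sum over all indices. We take $\|\Psi\|=1$ and define

$$Q[\Phi]=\int\left(|\nabla\Phi|^2+\Phi^\dagger(V-E)\Phi\right),\qquad w=\int\frac{|\Psi|^2}{\rho^2}.$$

Hardy's inequality ensures that $w$ is finite.

Let $F(x)$ be a bounded matrix that acts only on the tensor indices, with $|\nabla F|\le C/\rho$. It commutes with $V$, and both $F\Psi$ and $F^\dagger F\Psi$ have finite energy. Expand $Q[F\Psi]$ and subtract the real part of the eigenvalue equation tested against $F^\dagger F\Psi$. The potential cancels, leaving

$$Q[F\Psi]=\int|(\nabla F)\Psi|^2+{\rm Re}\int\Psi^\dagger\left[(\nabla F^\dagger)F-F^\dagger\nabla F\right]\cdot\nabla\Psi . \tag{6}$$

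We apply this to the contractions

$$\Phi^a_I=\frac{x_a^i}{\rho}\,\Psi_{iI},\qquad I=(i_2,\dots,i_L).$$

Each $\Phi^a$ is a covariant symmetric traceless tensor of rank $L-1$. It thus has angular momentum $L-1$ and parity $-\pi$. Using $\partial_{bj}(x_a^i/\rho)=\delta_{ab}\delta_{ij}/\rho-x_a^ix_b^j/\rho^3$ in Eq. (6), we get

$$Q[\Phi^a]=\int\frac{|\Psi|^2-|\Phi^a|^2}{\rho^2}+{\rm Re}\int\frac{\Psi_{iI}^\dagger\,\Lambda^a_{ji}\Psi_{jI}}{\rho^2},\qquad \Lambda^a_{ji}=x_a^j\partial_{ai}-x_a^i\partial_{aj}. \tag{7}$$

The last term depends on the dynamics, but its sum over $a$ is fixed by symmetry. The operator $\Lambda_{ji}=\sum_a\Lambda^a_{ji}$ generates an overall rotation, so it acts on each tensor index as $\Psi_k\mapsto\delta_{ik}\Psi_j-\delta_{jk}\Psi_i$. In $\Lambda_{ji}\Psi_{jI}$ the first index contributes $(1-3)\Psi_{iI}$. Each of the other $L-1$ indices contributes $-\Psi_{iI}$, because the trace vanishes. Hence

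$$\Lambda_{ji}\Psi_{jI}=-(L+1)\Psi_{iI}. \tag{8}$$

With $|\Phi|^2=\sum_a|\Phi^a|^2$ we obtain the sum rule

$$\sum_{a=1}^nQ[\Phi^a]=-(L+1-n)\,w-\int\frac{|\Phi|^2}{\rho^2}. \tag{9}$$

As a check, for $n=1$ one has $|\Phi|^2=L|\Psi|^2/(2L-1)$. The right side is then $-2L\int|\Phi|^2/\rho^2$, which is the change in the centrifugal barrier.

Now let $E=E_L^\pi$ and $L\ge n-1$. For $n\ge3$ the vectors $x_a$ span three-dimensional space almost everywhere, so $\Phi\neq0$ and the right side of Eq. (9) is negative. By the variational principle the left side is at least $(E_{L-1}^{-\pi}-E)\|\Phi\|^2$. The Cauchy–Schwarz inequality gives $\|\Phi\|\le1$. Therefore

$$E_L^\pi>E_{L-1}^{-\pi}+(L+1-n)\,w\qquad(L\ge n-1). \tag{10}$$

The trial functions change the permutation symmetry. This is harmless in classes A and B because of Eq. (2), and for $udsc\bar c$ because no two constituents are identical. Setting $n=4$, and applying Eq. (10) twice to return to the same parity, we have the following.

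**Result 1.** *In classes A and B, and for $udsc\bar c$ also in class C,*

$$E_2<E_3<E_4<\cdots. \tag{11}$$

*Every ground state has $L\le2$, and the lowest level of each parity has $L\le3$.*

We next translate this into the total spin. Let $M(J)$ be the lowest mass with spin $J$. By Eq. (3), a level with $L\le2$ contains both $J=\frac12$ and $\frac32$, and a level with $L\le3$ contains $J=\frac32$.

Consider any state with $J\ge\frac32$ and orbital angular momentum $L$. Since $S\le\frac52$, we have $J-1\le L+\frac32$. If $L\le J+\frac12$, Eq. (3) shows that the same level contains spin $J-1$. If $L>J+\frac12$, the level $E_{J+1/2}$ is lower by Eq. (11), and it contains spin $J-1$. In both cases $M(J-1)\le M(J)$.

Equation (3) also holds for $udsc\bar c$ in class C when $V$ does not act on the heavy spins. Indeed, either value of the light spin combines with the $c\bar c$ spins to give both $S=\frac12$ and $\frac32$.

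**Result 2.** *For the isospin-$\frac12$ states $P_c$ in classes A and B, and for $udsc\bar c$ in class C with heavy-quark spin symmetry,*

$$M(\tfrac12)=M(\tfrac32)\le M(\tfrac52)\le M(\tfrac72)\le\cdots. \tag{12}$$

*The lowest level contains spins $\frac12$ and $\frac32$ with the same parity. The lowest level of each parity contains spin $\frac32$.*

More can be said in class A, where the $O(3)$-invariant function $u=|\Psi|$ has the same potential energy as $\Psi$. The three vector fields $K_k$ that generate rotations satisfy $\sum_k|K_k\cdot\nabla\Psi|^2=L(L+1)u^2$, and their Gram matrix is at most $\rho^2$. The part of $|\nabla\Psi|^2$ tangent to the rotation orbits is therefore at least $L(L+1)u^2/\rho^2$. The normal part is at least $|\nabla u|^2$. Hence $Q[u]\le-L(L+1)w$.

The twelve functions $u\,x_a^i/\rho$ have $L^\pi=1^-$, and their values of $Q$ add up to $Q[u]+11w$. It follows that

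$$E_0^+\le E_L^\pi-L(L+1)\,w,\qquad E_1^-\le E_L^\pi-[L(L+1)-11]\,w. \tag{13}$$

In particular, the $1^-$ level lies below every level with $L\ge3$.

The first inequality quantifies a standard fact: the ground state in a scalar potential is unique and positive [14], so it is a symmetric $0^+$ state. Its isospin-$\frac12$ content is the known $S$-wave multiplet of five $\frac12^-$, four $\frac32^-$ and one $\frac52^-$ states. Of these, three, three and one are color octet-octet [3]. Any $L=2$ level lies at least $6w$ higher.

It remains to treat $uudc\bar c$ in class C, where the Pauli principle does remove levels. Label the $u$ quarks 1 and 2. Since flavor is not exchanged, the only constraint is antisymmetry under $1\leftrightarrow2$. Multiplication by a function even in $x_1$ preserves it. Let $\Psi$ be a ground multiplet of the antisymmetric sector with $L\ge1$, so that $Q\ge0$ on this sector.

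Let $\boldsymbol\ell_a$ be the angular momentum of $x_a$. By the Wigner–Eckart theorem, the matrix of $\rho^{-2}\boldsymbol\ell_a$ within the multiplet equals $\gamma_aw\,\mathbf L$, where the $\gamma_a$ are real and $\sum_a\gamma_a=1$. For $a=2,3,4$ the function $\Phi^a$ is antisymmetric, and Eqs. (7) and (8) give

$$0\le Q[\Phi^a]\le w\,[1-(L+1)\gamma_a]. \tag{14}$$

For $a=1$, write the first two Cartesian components of $x_1$ as $b\cos\varphi$ and $b\sin\varphi$. The scalar $F=b\,e^{-2i\varphi}/\rho$ is even in $x_1$. It satisfies

$$|\nabla F|^2\le\frac5{\rho^2},\qquad (F\nabla\bar F-\bar F\nabla F)\cdot\nabla=-\frac{4\,\ell_{1z}}{\rho^2}.$$

Applying Eq. (6) to the normalized member of the multiplet with $L_z=L$ gives $0\le w(5-4L\gamma_1)$. Adding the four bounds on the $\gamma_a$, we find

$$1\le\frac3{L+1}+\frac5{4L}. \tag{15}$$

The right side decreases with $L$ and equals $73/80$ at $L=4$. With heavy-quark spin symmetry, $S=\frac32$ is again present in every level.

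**Result 3.** *In class C every ground state of $uudc\bar c$ has $L\le3$. With heavy-quark spin symmetry, the lowest level contains spin $\frac32$.*

## V. OPTIMALITY OF THE BOUND

We now construct a real $3\times3$ color potential with $E_2<\min(E_0,E_1)$. The mechanism is the geometric vector potential of a position-dependent internal state [15]. We first find a vector potential that favors $L=2$, and then generate it from a color matrix.

**The domain.** Put $s=|x_4|$ and $e=x_4/s$, and complete $e$ to a right-handed orthonormal frame $(e',e'',e)$. For $a=1,2,3$ define

$$\xi_a=x_a\cdot e,\qquad z_a=x_a\cdot(e'+ie''),\qquad r=|z|.$$

A change of frame multiplies $z$ by a phase. Thus $s$, $\xi$, $r$ and the ray $[z]\in\mathbb{CP}^2$ are invariant under rotations.

Inversion sends $[z]$ to $[\bar z]$, and a nontrivial quark permutation acts on $z$ by a matrix that is not a multiple of unity. A generic ray is therefore fixed by no nontrivial combination of these operations. Choose a small ball $B\subset\mathbb{CP}^2$ whose images under them have disjoint closures, and on whose closure no $z_a$ vanishes. Let

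$$\Omega=\{s_0<s<s_0+1,\ \ |\xi|<1,\ \ 1<r<2,\ \ [z]\in B\}.$$

Set $p_a=|z_a|^2/r^2$ and $\theta_a=\arg(z_a/z_3)$, and take an integer $m\ge2$. On scalar functions that vanish on $\partial\Omega$, consider

$$h[u]=\int_\Omega\left(|(\nabla+iA)u|^2-\frac{4m-4}{r^2}|u|^2\right),\qquad A=m\sum_{k=1}^2p_k\nabla\theta_k . \tag{16}$$

Let $\epsilon_L$ be its lowest eigenvalue at angular momentum $L$. Let $\epsilon_*$ be the lowest Dirichlet eigenvalue of free motion in $(s,\xi,r)$ alone, with measure $s^2r^5\,ds\,d\xi\,dr$, and let $u_*$ be its eigenfunction. The number $\epsilon_*$ is independent of $m$ and $s_0$.

**Lower bound for $L\le1$.** Drop the nonnegative part of Eq. (16) that comes from changing $e$. At fixed $e$, a function of angular momentum $L$ is a sum of components with $u_K(e^{i\alpha}z)=e^{iK\alpha}u_K(z)$ and $|K|\le L$. The remaining form does not couple them.

At fixed $e$ we have $A=m(iz/r^2-\nabla\arg z_3)$, where $iz$ is the vector field generating the common phase. The function $v=e^{-im\arg z_3}u_K$ has phase charge $K-m$, and

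$$|(\nabla_z+iA)u_K|^2=|\nabla_zv|^2+\frac{K^2-(m-K)^2}{r^2}|v|^2 .$$

Extended by zero to the sphere $S^5$, $v$ contains only harmonics of degree at least $m-K$. Its angular kinetic energy is thus at least $(m-K)(m-K+4)/r^2$. The total coefficient of $r^{-2}$ is then at least

$$K^2+4(m-K)-(4m-4)=(K-2)^2. \tag{17}$$

Since $r<2$, we obtain $\epsilon_0,\epsilon_1\ge\epsilon_*+\frac14$.

**Upper bound for $L=2$.** Let $[c]$, with $|c|=1$, be the center of $B$. Let $\eta$ be a smooth real cutoff supported in $B$ and equal to 1 near $[c]$. Take $K=2$ and

$$v=u_*\,\eta\,Y,\qquad Y=\Big(\sum_ac_a\bar z_a/r\Big)^{m-2}.$$

Here $Y$ is a spherical harmonic of degree $m-2$. Integration by parts on $S^5$ shows that the coefficient of $r^{-2}$ is now $\int|\nabla\eta|^2|Y|^2\big/\int\eta^2|Y|^2$. This tends to zero as $m\to\infty$, because $|Y|$ concentrates at $[c]$. Fix $m$ so that it is below $\frac1{16}$.

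With $\omega=(e'-ie'')/\sqrt2$, the tensor $e^{im\arg z_3}v\,\omega_i\omega_j$ is independent of the frame, symmetric and traceless. It therefore has $L=2$. Since $x_1,x_2,x_3$ are bounded on $\Omega$, the dropped part of Eq. (16) adds only $O(s_0^{-2})$ to its energy. Fix $s_0$ so large that $\epsilon_2<\epsilon_*+\frac18$.

**The color potential.** Take smooth periodic functions $\beta_1,\beta_2$ with values in $[0,1]$ and disjoint supports, such that $\beta_1^2$ and $\beta_2^2$ have the same mean $\kappa>0$. Use a basis of the color space in which the permutations are real.

For $\delta>0$ define a real unit color vector $\tau(x)$ on $\Omega$ through its polar angles. Where $\beta_k(s/\delta)\ne0$, put

$$1-\cos\vartheta=\beta_k^2(s/\delta)\,p_k,\qquad \phi=m\theta_k/\kappa .$$

Elsewhere let $\tau$ be the north pole. Both $\tau$ and the transverse vector $\zeta=e^{i\phi}(e_\vartheta+ie_\phi)/\sqrt2$ are smooth and rotation invariant, and

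$$\zeta^\dagger\nabla\zeta=i(1-\cos\vartheta)\nabla\phi=iA_\delta,\qquad A_\delta=\sum_k\beta_k^2(s/\delta)\,b_k,\qquad b_k=\frac m\kappa\,p_k\nabla\theta_k .$$

On $\Omega$ define

$$V=g\,\tau\tau^T-\sum_\mu\partial_\mu\tau\,\partial_\mu\tau^T+\left(|A|^2-|A_\delta|^2-\frac{4m-4}{r^2}\right)\mathbb 1 . \tag{18}$$

Extend $V$ to the disjoint images of $\Omega$ by inversion and permutation symmetry, and put $V=g(1+\rho^2)\mathbb 1$ everywhere else. For $g>0$ this is a real symmetric potential of class B.

As $g\to\infty$, $E_L$ converges to the minimum over functions that vanish outside the copies of $\Omega$ and are orthogonal to $\tau$ inside them. Such functions give an upper bound independent of $g$. Conversely, the normalized minimizers have bounded kinetic energy and bounded $\langle\rho^2\rangle$, so a subsequence converges in norm. Its limit obeys both constraints, and the kinetic energy is lower semicontinuous.

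A function orthogonal to $\tau$ has the form $\psi=u\zeta+\bar v\bar\zeta$, and

$$|\nabla\psi|^2=|(\nabla+iA_\delta)u|^2+|(\nabla+iA_\delta)v|^2+\sum_\mu|\partial_\mu\tau\cdot\psi|^2 .$$

The second term of Eq. (18) cancels the last sum. The limiting problem is thus a direct sum of copies of

$$h_\delta[u]=h[u]+2\int_\Omega(A_\delta-A)\cdot{\rm Im}(\bar u\nabla u). \tag{19}$$

Finally, $A_\delta-A=\sum_k(\beta_k^2-\kappa)b_k$, and $b_k\cdot\nabla s=0$ because $\theta_k$ is unchanged when $x_4$ is dilated. Let $G_k$ be a periodic primitive of $\beta_k^2-\kappa$, and set

$$T^{\mu\nu}=\delta\sum_kG_k(s/\delta)\,(b_k^\nu\,\partial^\mu s-b_k^\mu\,\partial^\nu s).$$

Then $T=O(\delta)$ and $\partial_\mu T^{\mu\nu}=(A_\delta-A)^\nu+O(\delta)$, uniformly on $\Omega$. Integrate by parts in Eq. (19). The second derivatives of $u$ drop out by antisymmetry, so

$$|h_\delta[u]-h[u]|\le C\delta\,(\|\nabla u\|^2+\|u\|^2).$$

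The lowest eigenvalues of $h_\delta$ at $L=0,1,2$ therefore converge to $\epsilon_0,\epsilon_1,\epsilon_2$. Taking first $\delta$ small and then $g$ large gives $E_2<\min(E_0,E_1)$. Result 1 excludes $L\ge3$.

**Result 4.** *There is a real symmetric color potential of class B, invariant under rotations, inversion and quark permutations, whose ground states all have $L=2$. The bound $L\le2$ is optimal.*

## VI. SUMMARY AND REMARKS

We have derived constraints on the low-lying pentaquark states that hold for all quark masses and for every potential in the stated classes. Table II collects them.

**TABLE II.** Quantum numbers of the lowest level. In class C the last column assumes heavy-quark spin symmetry.

| Interaction | System | $L$ | States present in the lowest level |
|---|---|---|---|
| A | $P_c$, $I=\frac12$ | $0$ (standard) | $\frac12^-,\ \frac32^-,\ \frac52^-$ |
| B | $P_c$, $I=\frac12$ | $\le2$ (optimal) | $J=\frac12,\frac32$ with equal parity |
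| C | $udsc\bar c$ | $\le2$ | $J=\frac12,\frac32$ with equal parity |
| C | $uudc\bar c$ | $\le3$ | $J=\frac32$ |

The proposal of Ref. [6] that spin $\frac32$ occurs at the bottom of the spectrum is thereby proved under these assumptions. Two other parts of that proposal must be changed. Before spin splittings are included, a spin-$\frac12$ state of the same parity always lies in the lowest level. An $L=2$ ground state is impossible without color-dependent or spin-dependent forces.

A bounded spin-dependent perturbation $W$ shifts each $M(J)$ by at most $\|W\|$. A spin-$\frac12$ state thus stays within $2\|W\|$ of the ground state.

The sum rule (9) applies to any number of particles. For tetraquarks with spin-independent forces, $n=3$ gives $E_1<E_2<\cdots$, so the ground state has $L\le1$. For three distinguishable particles, the right side of Eq. (9) is negative for all $L\ge2$. In a scalar potential $E_0<E_1$ as well. The lowest energy of three or four distinguishable particles then increases strictly with $L$, which is the property raised in Ref. [9].

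These results assume nonrelativistic kinematics and local central forces. They do not cover tensor, spin-orbit or flavor-exchange interactions beyond the perturbative remark above. They do not fix the ground-state parity in classes B and C, and we do not know whether $L=3$ is attained in Result 3. The potential of Sec. V marks the limit of model-independent reasoning and is not meant to be realistic. Assigning the individual LHCb peaks, which are resonances near open thresholds, still requires dynamical input.
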